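\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\P{\mathbf{P}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Gilbreath's conjecture for random models]{Gilbreath's conjecture for random models:\\ a short inductive proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilbreath's conjecture predicts that repeated absolute differencing of the primes always produces a sequence beginning with $1$. Chase, Hunter and Tao proved its analogue for the Cram\'er model, and more generally for independent data of at most small linear growth that do not concentrate on sets free of consecutive integers. We give a short proof of the general theorem. One recursive inequality for tail probabilities takes the place of the construction, geometric analysis and enumeration of ``towers'' in their argument. It also removes a square root loss from their bound on the failure probability.
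\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arrays of absolute differences}

Let $a_1,a_2,\dots$ be non-negative integers. To each interval $[l,r]=\{l,\dots,r\}$ of indices we attach a non-negative integer by the rules
\begin{equation}\label{recur}
G([l,l]) \coloneqq a_l, \qquad
G([l,r]) \coloneqq \bigl|G([l+1,r])-G([l,r-1])\bigr| \quad (l<r).
\end{equation}
These numbers make up the \emph{Gilbreath array} of the sequence. Intervals of equal length form a row, and longer intervals are drawn lower down. Thus the data $1,6,4,9,4$ give
\begin{equation}\label{sample}
\begin{array}{ccccccccc}
1 & & 6 & & 4 & & 9 & & 4\\
& 5 & & 2 & & 5 & & 5 &\\
& & 3 & & 3 & & 0 & &\\
& & & 0 & & 3 & & &\\
& & & & 3 & & & &
\end{array}
\end{equation}
The \emph{left diagonal} is the sequence $G([1,n])$, $n\geq 1$.

The conjecture of Proth and Gilbreath says that when the data are the primes $p_1,p_2,\dots$, one has $G([1,n])=1$ for every $n\geq 2$. It is open; see \cite{odlyzko} for numerical evidence. An equivalent form \cite[\S 1.1]{cht} is that $G([1,n])\leq 1$ for every $n$ when the data are the normalized gaps $a_n=\frac12(p_{n+2}-p_{n+1})-1$.

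\subsection{Random models}

The first rigorous result for random data is due to Chase \cite{chase}, who treated independent uniform variables on very slowly growing ranges. Chase, Hunter and Tao \cite[Theorem 1.2]{cht} then reached the distribution that Cram\'er's model predicts for the normalized gaps.

\begin{theorem}[Cram\'er model]\label{thm-cramer}
Put $q_n\coloneqq 2/(2+\log n)$, and let $a_1,a_2,\dots$ be independent, with $\P(a_n=k)=q_n(1-q_n)^k$ for $k=0,1,2,\dots$. With probability one, $G([1,n])\leq 1$ for all sufficiently large $n$.
\end{theorem}

They obtained this from the following result \cite[Theorem 1.3]{cht}, which is the one we shall prove. A set of integers is \emph{$2$-separated} if no two of its elements are consecutive.

\begin{theorem}[General independent data]\label{thm-general}
To each $\eps>0$ corresponds a $\delta>0$ with the following property. Suppose that $a_1,a_2,\dots$ are independent non-negative integer random variables such that
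\begin{itemize}
\item[(i)] with probability one, $a_n\leq\delta n$ for all sufficiently large $n$;
\item[(ii)] for all sufficiently large $n$, every $2$-separated set $A$ satisfies $\P(a_n\in A)\leq 1-\eps$.
\end{itemize}
Then with probability one, $G([1,n])\leq 1$ for all sufficiently large $n$.
\end{theorem}

As in \cite{cht}, the variables of Theorem \ref{thm-cramer} are easily seen to qualify. The probabilities $\P(a_n>\delta n)\leq e^{-\delta nq_n}$ are summable for every $\delta>0$, so (i) holds by the Borel--Cantelli lemma. A $2$-separated set $A$ of non-negative integers is disjoint from $A+1$, whence
$$ 1\geq \P(a_n\in A)+\P(a_n\in A+1)=(2-q_n)\P(a_n\in A). $$
Since $q_n\to0$, this gives (ii) with $\eps=1/3$.

The proof of Theorem \ref{thm-general} in \cite{cht} follows a large entry all the way to the top row, building a ``tower'' of two-valued triangles. A planar crossing argument shows that a tower casts a large shadow on the top row in one of two directions. The data are then revealed from one end, chosen according to that direction, and the resulting bound is summed over an enumeration of all towers. A separate resampling step reduces the theorem to bounded data. The recent work of Perez Ibarra and Flores Rodriguez \cite{sieved} on Granville's model also uses towers, their shadows and their enumeration.

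Our argument takes just one step upwards, and reveals the data \emph{from the inside out}. If $G(I)\geq d\geq 2$, then some subinterval $J$ is either empty or has $G(J)>d$, while the entries met as $J$ grows to $I$ are all multiples of $d$. The event $G(J)>d$ involves only the data in $J$, and has the same form as the event we began with. We may therefore leave it to an induction on $d$, without asking how it came about. Each index added to $J$, on either side, brings in a fresh random variable and a fresh chance to break the divisibility. This yields the inequality \eqref{key} below, and summing one power series closes the induction. Towers, shadows, binomial estimates and resampling are not needed.

\subsection{Acknowledgements and AI disclosure}

The two elementary lemmas in Section \ref{notation-sec} come from earlier work, although we prove both in full. Lemma \ref{div-lemma} rests on the congruence observation behind \cite[Lemma 3.3]{chase} and \cite[Lemma 3.8]{cht}, and Lemma \ref{sep-lemma} is a case of \cite[Lemma 3.11]{cht}. The idea of tracing a large entry back to a larger one and paying for the rows in between by separation is also from \cite{cht}: if our induction is unrolled, the successive intervals $J$ play the role of the bottom vertices in a tower. What is new here is the outward order of exposure and the recursion that it permits. This paper was written by an AI system.

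\section{Notation and basic lemmas}\label{notation-sec}

The letters $I,J,K$ denote finite intervals of positive integers, possibly empty. We adopt the convention
$$ G(\emptyset)\coloneqq+\infty. $$
The \emph{triangle of $I$} consists of the entries $G(K)$ with $\emptyset\neq K\subseteq I$. For non-empty $I$, its top row is $(a_i)_{i\in I}$ and its bottom entry is $G(I)$. Since $|u-v|\leq\max(u,v)$ for $u,v\geq0$, the row maxima cannot increase as one descends. In particular,
\begin{equation}\label{max}
\text{every row of the triangle of $I$ has an entry that is at least $G(I)$.}
\end{equation}

\begin{lemma}[Divisibility]\label{div-lemma}
Let $d\geq2$ be an integer, and suppose that $G(I)\geq d$. Then there is an interval $J\subseteq I$ with $G(J)>d$ such that $d$ divides $G(K)$ whenever $J\subsetneq K\subseteq I$.
\end{lemma}

\begin{proof}
If $d$ divides every entry of the triangle of $I$, take $J=\emptyset$. Otherwise consider the lowest row containing a non-multiple of $d$, and let $G(J)$ be its largest entry. Neighbors in this row differ by multiples of $d$, so none of its entries is divisible by $d$. As $G(J)\geq d$ by \eqref{max}, it follows that $G(J)>d$. If $J\subsetneq K\subseteq I$, then $G(K)$ lies in a lower row, and so is divisible by $d$.
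\end{proof}

\begin{example}
In \eqref{sample}, with $I=[1,5]$ and $d=3$, the row selected is $5,2,5,5$. One can take $J=[1,2]$, and the intervals $K=[1,3],[1,4],[1,5]$ then have values $3,0,3$.
\end{example}

\begin{lemma}[Separation]\label{sep-lemma}
Let $d\geq2$ be an integer, let $i$ be an endpoint of $K$, and fix $a_j$ for all $j\in K\setminus\{i\}$. Then the values of $a_i$ for which $d$ divides $G(K)$ form a $2$-separated set.
\end{lemma}

\begin{proof}
By symmetry we may take $K=[l,i]$. By \eqref{recur}, one obtains $G(K)$ from $a_i$ by applying in turn the maps
\begin{equation}\label{fold}
u\mapsto \bigl|u-G([j,i-1])\bigr|, \qquad j=i-1,\dots,l,
\end{equation}
which do not depend on $a_i$. Each map sends two integers at distance $1$ to two integers at distance $1$, and two such integers cannot both be multiples of $d$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem \ref{thm-general}}{the general theorem}}

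We shall prove the following estimate for a single entry of the left diagonal.

\begin{proposition}[Failure probability]\label{failure}
Let $a_1,\dots,a_n$ be independent non-negative integer random variables, and let $\rho_i$ be the supremum of $\P(a_i\in A)$ over all $2$-separated sets $A$. For every integer $D\geq1$ and every $0<x<1$,
\begin{equation}\label{bound}
\P\Bigl(G([1,n])>1 \text{ and } \max_{i\leq n}a_i\leq D\Bigr)
\leq (1-x)^{-2D}\prod_{i=1}^n\frac{\rho_i}{x}.
\end{equation}
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm-general}]
We may assume that $\eps<1$. For large $n$, apply the proposition with
$$ x\coloneqq 1-\frac{\eps}{2},\qquad
\delta\coloneqq\frac{\eps}{8\log(2/\eps)},\qquad
D\coloneqq\lfloor\delta n\rfloor, $$
so that $(1-x)^{-2D}\leq e^{\eps n/4}$. By (ii), all but finitely many $i$ satisfy $\rho_i\leq 1-\eps\leq x^2$, and hence $\rho_i/x\leq e^{-\eps/2}$. The right side of \eqref{bound} is therefore at most $Ce^{-\eps n/4}$, with $C$ independent of $n$. By the Borel--Cantelli lemma, almost surely the event in \eqref{bound} occurs for only finitely many $n$. But (i) implies that almost surely $\max_{i\leq n}a_i\leq\lfloor\delta n\rfloor$ for all large $n$, so $G([1,n])\leq1$ for all large $n$.
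\end{proof}

It remains to prove the proposition. For $S\subseteq[1,n]$ write $\rho(S)\coloneqq\prod_{i\in S}\rho_i$, and for intervals $I\subseteq[1,n]$ define the events
$$ E_d(I)\coloneqq\{G(I)>d,\text{ and } a_i\leq D \text{ for all } i\in I\}. $$
The event $E_d(I)$ is determined by $(a_i)_{i\in I}$, and $E_d(\emptyset)$ always holds.

\begin{lemma}[Recursive inequality]\label{rec-lemma}
For every integer $d\geq2$ and every interval $I\subseteq[1,n]$,
\begin{equation}\label{key}
\P(E_{d-1}(I))\leq\sum_{J\subseteq I}\rho(I\setminus J)\,\P(E_d(J)),
\end{equation}
where $J$ runs over all subintervals of $I$, including $\emptyset$ and $I$.
\end{lemma}

\begin{proof}
For each $J$, fix in advance a chain of intervals $J=K_0\subset K_1\subset\dots\subset K_k=I$ in which $K_t\setminus K_{t-1}$ is a single endpoint $i_t$ of $K_t$. Let $F_t$ be the event that $E_d(J)$ holds and $d$ divides each of $G(K_1),\dots,G(K_t)$. The variables $(a_i)_{i\in K_{t-1}}$ determine $F_{t-1}$ and are independent of $a_{i_t}$. Conditioning on them and applying Lemma \ref{sep-lemma}, we get $\P(F_t)\leq\rho_{i_t}\P(F_{t-1})$. Hence
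$$ \P(F_k)\leq\rho(I\setminus J)\,\P(E_d(J)). $$
If $E_{d-1}(I)$ holds, then by Lemma \ref{div-lemma} the final event $F_k$ holds for at least one $J$. Summing over $J$ gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{failure}]
An interval $I$ has at most $k+1$ subintervals $J$ with $|I\setminus J|=k$, so
$$ \sum_{J\subseteq I}x^{|I\setminus J|}\leq\sum_{k\geq0}(k+1)x^k=(1-x)^{-2}\eqqcolon B. $$
We show by downward induction on $d=D,D-1,\dots,1$ that
\begin{equation}\label{claim}
\P(E_d(I))\leq B^{D-d}x^{-|I|}\rho(I)\qquad\text{for all intervals } I\subseteq[1,n].
\end{equation}
For $d=D$, the left side vanishes by \eqref{max} unless $I=\emptyset$, when both sides equal $1$. If \eqref{claim} holds for some $d\geq2$, then \eqref{key} gives
$$ \P(E_{d-1}(I))\leq B^{D-d}x^{-|I|}\rho(I)\sum_{J\subseteq I}x^{|I\setminus J|}
\leq B^{D-d+1}x^{-|I|}\rho(I), $$
as required. The case $d=1$, $I=[1,n]$ of \eqref{claim} implies \eqref{bound}.
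\end{proof}

Theorems \ref{thm-general} and \ref{thm-cramer} are now proved. We end with two remarks on sharpness.

\begin{remark}[No square root loss]
For data bounded by $D$, the choice $x=n/(n+D)$ in \eqref{bound} gives
$$ \P(G([1,n])>1)\leq e^D\Bigl(1+\frac nD\Bigr)^{2D}\prod_{i=1}^n\rho_i. $$
This improves on the bound $2^D(e+en/D)^{2D}\prod_i\rho_i^{1/2}$ of \cite[Proposition 4.1]{cht}. The exponent of the $\rho_i$ cannot be raised beyond $1$. To see this, let the $a_i$ be uniform on $\{0,1,2\}$, so that $\rho_i=2/3$. When $a_1,\dots,a_{n-1}\in\{0,2\}$, the maps \eqref{fold} for $K=[1,n]$ permute $\{0,2\}$, so some value of $a_n$ makes $G([1,n])=2$. The failure probability is thus at least $\frac12(2/3)^n$.
\end{remark}

\begin{remark}[Linear growth is the threshold]
The authors of \cite{cht} suspect that hypothesis (i) has the right order of growth, and show in their Remark 4.5 that $\delta n$ cannot be replaced by $2^{n+1}$. In the generality of Theorem \ref{thm-general}, it cannot even be replaced by $2n$. Put $n_1\coloneqq2$ and $n_{k+1}\coloneqq2n_k^2$. Take the $a_n$ independent, uniform on $\{2n-1,2n\}$ if $n$ is one of the $n_k$, and uniform on $\{0,1\}$ otherwise. Then $a_n\leq2n$, and (ii) holds with $\eps=1/2$. Let $m=n_k$ and $n=n_{k+1}$. By \eqref{max}, the entry $G([j,n-1])$ is at most $2m$ for $j\leq m$, and at most $1$ for $m<j<n$. Applying the triangle inequality to \eqref{fold}, as is done in \cite[\S 2]{cht} and \cite{muney}, we find
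\begin{align*}
G([1,n])&\geq a_n-\sum_{j=1}^{n-1}G([j,n-1])\\
&\geq(2n-1)-2m^2-(n-1-m)=m.
\end{align*}
So the left diagonal is unbounded. This example depends on isolated large terms, and does not locate the threshold for more regular data, such as $a_n$ uniform on $\{0,\dots,f(n)\}$ with $f$ smoothly increasing.
\end{remark}

\begin{thebibliography}{9}

\bibitem{chase}
Z. Chase, \emph{A random analogue of Gilbreath's conjecture}, Math. Ann. \textbf{388} (2024), 2611--2625.

\bibitem{cht}
Z. Chase, Z. Hunter, T. Tao, \emph{Gilbreath's conjecture: a Cram\'er random model and a deterministic analysis}, preprint (2026), arXiv:2607.08712.

\bibitem{muney}
L. Muney, \emph{Holes in valid-extension sets of finite Gilbreath sequences}, preprint (2026), arXiv:2606.23721.

\bibitem{odlyzko}
A. M. Odlyzko, \emph{Iterated absolute values of differences of consecutive primes}, Math. Comp. \textbf{61} (1993), 373--380.

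\bibitem{sieved}
M. E. Perez Ibarra, J. Flores Rodriguez, \emph{Gilbreath's conjecture for a sieved random set: Granville's model}, preprint (2026), arXiv:2612.17568.

\end{thebibliography}

\end{document}
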